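\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\fh{\mathfrak{h}}
\def\fe{\mathfrak{e}}
\def\bc{\mathbf{c}}
\def\imp{{\rm imp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}

\title{Local defects in crystals of interacting electrons\\ and the Makov--Payne law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the supercell approximation of the energy levels of a charged defect in an insulating crystal, when the electrons interact through the unscreened Coulomb potential and no mean-field approximation is made. An accepted rule of solid state physics says that the leading error is the Madelung energy of the defect divided by the dielectric constant of the host. We prove this rule for the exact many-body eigenvalues of cubic, particle-hole symmetric lattice insulators in three dimensions, at small but fixed hopping and Coulomb coupling. We show that the many-body dielectric function has a macroscopic limit $\varepsilon$, and that no spurious level appears near or below the lowest multiplet of a stable charge state $q$. In a supercell of side $L$, each level of this multiplet differs from its limit by $-q^2e^2\alpha/(2\varepsilon L)+O(L^{-4/3})$.
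\end{abstract}

\section{Introduction}

A local defect in an insulating crystal may create energy levels inside the gap. In the one-electron picture, these levels are eigenvalues of a perturbed periodic Schr\"odinger operator $-\Delta+V_{\rm per}+W$. They are usually computed by the supercell method, in which one keeps a box of $L^3$ unit cells with periodic boundary conditions. Canc\`es, Ehrlacher and Maday~\cite{CEM} proved that this method, unlike Dirichlet truncation, is free of spectral pollution.

Real electrons interact. A defect then has several charge states, and its levels are differences between eigenvalues of a many-body Hamiltonian. A charged defect also interacts with its periodic images, which makes the convergence slow. Leslie and Gillan~\cite{LG}, and Makov and Payne~\cite{MP}, argued that the energy of a defect of charge $q$ in a cubic supercell obeys
\begin{equation}\label{eq:MP}
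E_L=E_\infty-\frac{q^2e^2\alpha}{2\varepsilon L}+o(L^{-1}),
\end{equation}
where $\alpha=2.837\ldots$ is the Madelung constant and $\varepsilon$ is the macroscopic dielectric constant of the perfect crystal. This law underlies the corrections applied in defect calculations. It is also used in quantum Monte Carlo simulations~\cite{Hunt,Yang}, where $\varepsilon$ is a property of the correlated ground state. The many-body argument for screening by $\varepsilon$ goes back to Kohn~\cite{Kohn} and is based on formal perturbation theory.

\medskip

The mathematical results we know of concern the reduced Hartree--Fock model. In this mean-field model, Canc\`es, Deleurence and Lewin~\cite{CDL} proved the convergence of the supercell energy, and Canc\`es and Lewin~\cite{CL} derived the dielectric tensor. Gontier and Lahbabi~\cite{GL} obtained (\ref{eq:MP}) up to an error which is cubic in the size of the defect and does not vanish as $L\to\infty$. For the many-body problem, the classical perturbation theory of gapped lattice systems~\cite{BKU,DFF,DS} requires short-range interactions. The Coulomb potential is not summable, and neither is the interaction $|x|^{-3}$ between the neutral fluctuations of the crystal. The factor $\varepsilon$ in (\ref{eq:MP}) comes from this non-summable interaction.

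In this article we prove (\ref{eq:MP}) for the exact eigenvalues of a many-body lattice Hamiltonian with the full Coulomb interaction. The host is cubic and particle-hole symmetric. The defect is an arbitrary correlated impurity, weakly hybridized with the host. The hopping and the Coulomb coupling are small, but independent of $L$. As far as we know, this is the first non-perturbative proof of (\ref{eq:MP}) beyond mean-field theory.

\medskip

In Section~\ref{sec:model}, we describe the model and state the main theorem. In Section~\ref{sec:integral}, we integrate out the electrons and obtain a log-concave measure for the electrostatic potential. We study the Langevin dynamics of this measure in Section~\ref{sec:langevin}, and locate the low-lying spectrum. Section~\ref{sec:hom} contains a homogenization estimate, which produces the dielectric constant. In Section~\ref{sec:compare}, we compare supercells of different sizes and complete the proof.

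\section{Supercell model}\label{sec:model}

Let $\Lambda_L=(\Z/L\Z)^3$, let $\nabla$ be the forward lattice gradient, and let $-\Delta=\nabla^*\nabla$. The periodic Coulomb kernel with neutralizing background is defined by
$$
-\Delta G_L=\delta_0-L^{-3},\qquad \sum_xG_L(x)=0.
$$
It is well known (see e.g.~\cite{HL}) that, for some constant $G_\infty(0)$,
\begin{equation}\label{eq:madelung}
G_L(0)=G_\infty(0)-\frac{\alpha}{4\pi L}+O(L^{-2}).
\end{equation}
Each site $x$ carries a fixed finite number of fermionic modes. Its charge is $\rho_x=n_x-n_0$, where $n_x$ is the number operator and $n_0$ is an even integer. The Hamiltonian of the perfect crystal acts on the whole Fock space and reads
$$
H_L=H_L^0+\frac\lambda2\sum_{x,x'}G_L(x-x')\rho_x\rho_{x'},\qquad H^0_L=\sum_xh_x+t\sum_xv_x,
$$
with $\lambda=4\pi e^2$. The operators $h_x$ and $v_x$ are the translates of two fixed self-adjoint operators. We make the following assumptions.
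\begin{description}
\item[(A1)] The operator $h_x$ acts on the site $x$, commutes with $\rho_x$, and satisfies $h_x\ge|\rho_x|$. It has $0$ as a simple eigenvalue, and its other eigenvalues are at least $1$. The operator $v_x$ has finite range, conserves the particle number, and $\|v_x\|\le1$. We denote by $|0\rangle$ the ground state of $\sum_xh_x$.
\item[(A2)] There is an antiunitary operator which commutes with $H^0_L$, fixes $|0\rangle$ up to a phase, and maps each $\rho_x$ to $-\rho_x$.
\item[(A3)] For each rotation $R$ of the cube, there is a unitary operator which commutes with $H^0_L$, fixes $|0\rangle$ up to a phase, and maps each $\rho_x$ to $\rho_{Rx}$.
\end{description}
An example is the four-band Dirac insulator with Bloch Hamiltonian
$$
\gamma_0+t'\sum_{i=1}^3\big(\gamma_i\sin k_i+\gamma_0(1-\cos k_i)\big),
$$
where $\gamma_0,\dots,\gamma_4$ are anticommuting Hermitian involutions of $\mathbb C^4$ and $t'$ is small. The symmetry (A2) sends the vector $c_x$ of annihilation operators to $(\gamma_4c_x)^*$. One may add any Hubbard term $U\rho_x^2$ with $U\ge0$, and weak short-range interactions between the charges.

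\medskip

We will see that $H_L$ has a simple lowest eigenvalue $E_L^{\rm per}$, with normalized eigenvector $\Omega_L$. Let $\varpi(x)=\sqrt2L^{-3/2}\cos(2\pi x_1/L)$, so that $-\Delta\varpi=k_L^2\varpi$ with $k_L^2=2-2\cos(2\pi/L)$, and let $\widehat\rho=\sum_x\varpi(x)\rho_x$. The static dielectric function at the smallest wavevector of the supercell is given by the linear response formula
\begin{equation}\label{eq:eps}
\frac1{\varepsilon_L}=1-\lambda\Pi_L(\lambda),\qquad \Pi_L(\lambda)=\frac2{k_L^2}\big\langle\widehat\rho\,\Omega_L,(H_L-E^{\rm per}_L)^{-1}\widehat\rho\,\Omega_L\big\rangle.
\end{equation}

We model the defect in the manner of Haldane and Anderson~\cite{HA}, by finitely many additional fermionic modes located at the origin. Their charge $\rho_\imp$ is their number operator minus a fixed integer, and $H_\imp$ is any self-adjoint operator on these modes which commutes with $\rho_\imp$. Let $w$ be a self-adjoint operator acting on the impurity and on finitely many sites, which conserves the total particle number and satisfies $\|w\|\le1$. We set
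$$
H^{\rm def}_L=H_L+H_\imp+tw+\lambda\rho_\imp\Phi+\frac\lambda2G_L(0)\rho_\imp^2,\qquad \Phi=\sum_xG_L(x)\rho_x .
$$
The last two terms amount to replacing $\rho_0$ by $\rho_0+\rho_\imp$ in the Coulomb energy. No symmetry is required of the defect.

Let $\cE(q)$ be the lowest eigenvalue of $H_\imp$ on $\{\rho_\imp=q\}$. We say that the charge state $q$ is \emph{stable} if
$$
\cE(q)<\cE(q')+|q-q'|\qquad\mbox{for all }q'\ne q.
$$
This means that, at $t=\lambda=0$, the impurity cannot lower its energy by exchanging carriers with the bands. We denote by $\cY$ the eigenspace of $H_\imp$ with charge $q$ and energy $\cE(q)$, and by $d$ its dimension.

\begin{theorem}\label{th:main}
Assume {\rm (A1)--(A3)}, and let $q$ be a stable charge state. There exist $g,t_0,\lambda_0>0$ such that the following holds for $0\le t\le t_0$, $0<\lambda\le\lambda_0$ and $L$ large enough.
\begin{enumerate}
\item The ground state of $H_L$ is simple, and $\varepsilon_L$ converges to a limit $\varepsilon\in[1,\infty)$ as $L\to\infty$.
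\item In the sector of total charge $\rho_\imp+\sum_x\rho_x=q$, the operator $H^{\rm def}_L-E_L^{\rm per}$ has exactly $d$ eigenvalues $E_{L,1}\le\dots\le E_{L,d}$ below $\cE(q)+g/2$.
\item There are real numbers $E_{\infty,1},\dots,E_{\infty,d}$ such that
\begin{equation}\label{eq:main}
E_{L,i}=E_{\infty,i}-\frac{\lambda q^2\alpha}{8\pi\varepsilon L}+O(L^{-4/3}),\qquad 1\le i\le d .
\end{equation}
\end{enumerate}
\end{theorem}

The second and third statements are a many-body counterpart of the no-pollution theorem of~\cite{CEM}, and (\ref{eq:main}) is (\ref{eq:MP}). The constant $\varepsilon$ does not depend on the defect. We will also see that, uniformly in $L$,
\begin{equation}\label{eq:epsexp}
\varepsilon_L=1+\lambda\Pi_L(0)+O(\lambda^2).
\end{equation}
Thus $\varepsilon>1$ for small $\lambda$ whenever the crystal described by $H_L^0$ is polarizable. If $q$ and $q+1$ are both stable, the energy needed to add an electron to the defect is the analogue of an eigenvalue in the gap. By (\ref{eq:main}), its supercell error is $-(2q+1)e^2\alpha/(2\varepsilon L)+O(L^{-4/3})$.

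\begin{remark}
The exponent $4/3$ can be replaced by any number less than $3/2$, after decreasing $t_0$ and $\lambda_0$. We do not reach the next term of~\cite{MP}, which is of order $L^{-3}$. Assumption {\rm (A2)} is essential to our method, since it makes the measure of Section~\ref{sec:integral} positive. We do not treat hosts without this symmetry, or continuum models.
\end{remark}

From now on we normalize $\cE(q)=0$. By stability, we can fix $g\in(0,1/10]$ such that every eigenvector of $H_\imp$ orthogonal to $\cY$, with energy $\cE'$ and charge $q'$, satisfies
\begin{equation}\label{eq:margin}
\cE'+(1-g)|q-q'|\ge g .
\end{equation}
Two small parameters $\eta\in(0,g/4]$ and $\kappa\in(0,1/10)$ will be fixed at the end. We take $t$ and $\lambda$ small depending on them.

\section{Integrating out the electrons}\label{sec:integral}

We use the sine-Gordon transformation (see e.g.~\cite{FS}) in imaginary time $\tau\in[-\beta,\beta]$. Let $\beta>T\ge1$ be integers, and let $\fh\subset L^2(-\beta,\beta)$ be the space of real step functions of mesh $a$, with $1/a$ an integer. Unless otherwise indicated, constants are independent of $L$, $a$, $\beta$ and $T$.

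Let $\phi\in\ell^2(\Lambda_L;\fh)$ have zero spatial mean, and let $U(\phi)$ be the time-ordered exponential of
$$
-\int_{-\beta}^\beta\Big(H^0_L-i\sum_x\phi(x,\tau)\rho_x\Big)d\tau .
$$
Give $\phi$ the Gaussian law with density proportional to $\exp(-\|\nabla\phi\|^2/2\lambda)$. The time steps are then independent, and the average of each step is $1-aH_L+O_L(a^2)$. Hence the average of $U(\phi)$ tends to $e^{-2\beta H_L}$ as $a\to0$. The same computation applies in the presence of additional charges.

Choose at each site an orthonormal basis of joint eigenvectors of $h_x$ and $\rho_x$, and denote by $\sigma,\sigma'$ the product basis vectors. Let $U^{\rm def}(\phi)$ be obtained by adding $H_\imp+tw-i\phi(0,\tau)\rho_\imp$ to the generator for $\tau\in[0,T]$. For unit vectors $\omega,\omega'\in\cY$, we set
$$
Z(\phi)=\langle0|U|0\rangle,\qquad F_{\sigma\sigma'}(\phi)=\frac{\langle\sigma|U|\sigma'\rangle}{Z(\phi)},\qquad F(\phi)=\frac{\langle0\otimes\omega|U^{\rm def}|0\otimes\omega'\rangle}{Z(\phi)},
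$$
and
$$
X=\int_0^T\phi(0,\tau)\,d\tau .
$$

\begin{proposition}\label{prop:cluster}
For $t$ small enough, the following holds.
\begin{enumerate}
\item We have $Z(\phi)=e^{\cV(\nabla\phi)}$, where $\cV$ is a real function on $\ell^2(\Lambda_L;\fh^3)$, invariant under lattice translations and rotations, of the form
$$
\cV(u)=\int e^{i\jb{P_\gamma,u}}\,d\nu(\gamma).
$$
Each $\gamma$ has a size $|\gamma|\ge1$. The real field $P_\gamma$ is bounded by $C|\gamma|^C$ and supported in a set $I_\gamma$ of diameter at most $C|\gamma|$ and duration at most $|\gamma|+2$. The complex measure $\nu$ satisfies
$$
\sup_{x,\tau}\int_{I_\gamma\ni(x,\tau)}e^{9|\gamma|/10}\,d|\nu|\le C.
$$
\item We have $F(\phi)=e^{iqX}f(\nabla\phi)$, where
$$
f(u)=\int e^{i\jb{P_\gamma,u}}\,d\nu_T(\gamma),\qquad\int e^{g|\gamma|/2}\,d|\nu_T|\le Ce^{\eta T}.
$$
Here $P_\gamma$ is bounded by $C|\gamma|^C$ and supported within distance $C|\gamma|$ of $\{0\}\times[0,T]$.
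\item The restrictions of $\nu$ and $\nu_T$ to $|\gamma|\le cL$ are locally independent of $L$.
\item If $\sigma$ and $\sigma'$ have total charge $Q$, then $|F_{\sigma\sigma'}|\le C_Le^{-2(1-\eta)|Q|\beta}$. If $Q=0$, then
$$
|F_{\sigma\sigma'}(\phi)-f^+_\sigma(\nabla\phi)f^-_{\sigma'}(\nabla\phi)|\le C_Le^{-\beta/3}.
$$
The functions $f^\pm$ and their gradients are bounded by $C_L$, and $f^\pm$ depends only on the field at times $\pm\tau\ge\beta/3-1$.
\end{enumerate}
\end{proposition}

The expansion used in the proof is the standard one for quantum perturbations of classical systems~\cite{BKU,DFF}. Since $\phi$ enters only through phases, all the bounds are uniform in $\phi$.

\begin{proof}
Expand $U$ in powers of $t$ and insert the product basis between the factors. A term consists of vertices ${\rm supp}(v_{x_i})\times\{\tau_i\}$, and of segments $\{x\}\times I$ between vertices, on which the site $x$ is in a given excited state. The connected components of this picture are called polymers. The vertices and the site ground states are even. Hence the amplitude, including its fermionic sign, is the product of the amplitudes of the polymers, and the only constraint on the polymers is that they are disjoint.

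Consider a polymer $\gamma$ with $n$ vertices and segments of total length $l$, and put $|\gamma|=n+l$. Its amplitude is $e^{i\jb{J_\gamma,\phi}}$ times a number of modulus at most $t^ne^{-l}$, where $J_\gamma$ is its charge density. Charge conservation gives $\sum_xJ_\gamma(x,\tau)=0$ for every $\tau$.

A polymer can be generated from one of its points by choosing successively the length of a segment and the vertex at which it ends. Each vertex has boundedly many types and adjacent segments. Therefore, for each $\delta>0$ and small $t$,
\begin{equation}\label{eq:tree}
\int_{\gamma\ {\rm meets}\ \{x\}\times[\tau,\tau+1]}t^ne^{2n-\delta l}\le\sum_{n\ge1}(C_\delta t)^n=O(t).
\end{equation}

We use the Koteck\'y--Preiss criterion in the following form~\cite[Theorems 1 and 3]{U}. Suppose that the polymer weight $d\mathsf w$ and two functions $\mathfrak a,\mathfrak b\ge0$ satisfy
$$
\int_{\gamma'\cap\gamma\neq\emptyset}e^{\mathfrak a(\gamma')+\mathfrak b(\gamma')}\,d|\mathsf w|(\gamma')\le\mathfrak a(\gamma)\qquad\mbox{for all }\gamma.
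$$
Then the partition function is the exponential of an absolutely convergent integral over clusters of polymers. Moreover, the clusters meeting $\gamma$, weighted by $e^{\sum\mathfrak b}$, have total variation at most $\mathfrak a(\gamma)$. By (\ref{eq:tree}), this applies with $\mathfrak a=\eta|\gamma|/4$ and $\mathfrak b=(1-\eta)|\gamma|$. It also applies when the test polymer $\gamma$ is replaced by any set covered by $C|\gamma|$ unit segments. We obtain
$$
Z(\phi)=\exp\int e^{i\jb{J_\gamma,\phi}}\,d\nu(\gamma),
$$
where $\gamma$ now runs over clusters, whose sizes and charge densities are the sums of those of their polymers.

Since $J_\gamma$ is neutral at each time, we can write $J_\gamma=\nabla^*P_\gamma$ by routing all the charges to one site. For $|\gamma|\le cL$ we use a fixed translation covariant rule inside the bounding box of $\gamma$. For larger clusters we average over the choice of this site in $\Lambda_L$. We then project $P_\gamma$ on step functions.

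By (A2), $Z(\phi)$ is real. It never vanishes and $Z(0)>0$, so it is positive. We may therefore replace the exponent by its real part. By (A3), we may also average it over rotations. This proves the first statement.

We turn to $F$. Call a polymer attached if it contains a vertex $w$, and let $\gamma_0$ be the union of the attached polymers, together with the history of the impurity. Summing over the other polymers and dividing by $Z$ gives the factor
\begin{equation}\label{eq:ratio}
\exp\Big(-\int_{\gamma\ {\rm meets}\ \gamma_0}e^{i\jb{J_\gamma,\phi}}\,d\nu\Big).
\end{equation}
We expand this exponential, which costs at most $e^{\eta|\gamma_0|/4}$ in weighted total variation.

If the impurity has charge $q'$ at some time in $[0,T]$, the attached polymers carry the charge $q-q'$. By (A1), their energy is at least $|q-q'|$, and at least their number of excited sites. By (\ref{eq:margin}), the total energy is therefore at least $g$ times that number. Thus $\gamma_0$ has amplitude at most $t^ne^{-gl}$. Each attached polymer has a vertex in $\{0\}\times[0,T]$, so (\ref{eq:tree}) bounds the total variation, weighted by $e^{g|\gamma|/2}$, by $Ce^{CtT}$. Finally, the charge density of each term is $q\,\delta_01_{[0,T]}$ plus a density which is neutral at each time. This proves the second statement. The third is clear from the construction.

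For $F_{\sigma\sigma'}$, let $\gamma_0$ be the union of the polymers touching $\tau=\pm\beta$, of which there are at most $2L^3$. We again obtain the factor (\ref{eq:ratio}), and the resulting expansion has total variation at most $C_L$ when weighted by $e^{(1-\eta)|\gamma|}$. In this estimate we may use the energy $\int\sum_xh_x\,d\tau$ of $\gamma_0$ in place of its length. The energy is at least $2\beta|Q|$, which gives the first bound.

If $Q=0$, keep only the terms in which every boundary polymer, and every cluster meeting it, stays within distance $2\beta/3$ of the corresponding end. Their sum is a product $f^+_\sigma f^-_{\sigma'}$ with the stated properties. The other terms have size at least $2\beta/3$, and contribute at most $C_Le^{-\beta/3}$.
\end{proof}

Let $j=\cV'$, $A=\cV''$ and $B=\cV'''$. By Proposition~\ref{prop:cluster}, their kernels satisfy, uniformly in $u$,
\begin{equation}\label{eq:decay}
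|j|,\ |A|,\ |B|\le C\exp\Big(-c\,{\rm diam}_x-\frac34\,{\rm diam}_\tau\Big),
\end{equation}
where the diameters are those of the set of arguments. For small $\lambda$, the probability measure
$$
d\mu(\phi)\propto\exp\Big(-\frac{\|\nabla\phi\|^2}{2\lambda}+\cV(\nabla\phi)\Big)d\phi
$$
is thus strictly log-concave. By construction,
\begin{equation}\label{eq:FK}
\lim_{a\to0}\int F_{\sigma\sigma'}\,d\mu=\frac{\langle\sigma|e^{-2\beta H_L}|\sigma'\rangle}{\langle0|e^{-2\beta H_L}|0\rangle},
\end{equation}
and there is a similar formula for $F$.

\section{Langevin dynamics}\label{sec:langevin}

The use of convexity and homogenization for gradient fields is due to Naddaf and Spencer~\cite{NS}. For the classical dipole gas, Conlon and Spencer~\cite{CS} and Conlon and Dabkowski~\cite{CD} used small-contrast estimates to show that charge correlations are nearly Gaussian. We work in the same spirit, with the imaginary time $\tau$ as an internal variable.

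We introduce a further time variable $s\in\R$ and write
$$
z=(s,x),\qquad\jb z=1+|s|^{1/2}+|x|,\qquad\int dz=\int ds\sum_x .
$$
The set $\{\jb z\le r\}$ has measure at most $Cr^5$. Let $\xi$ be an $\fh$-valued white noise on $\R\times\Lambda_L$, and let $\bar\xi$ be its spatial mean. The finite-dimensional equation
$$
\partial_s\phi=\Delta\phi+\lambda\nabla^*j(\nabla\phi)+\sqrt{2\lambda}\,(\xi-\bar\xi)
$$
has a unique stationary solution of zero spatial mean, whose law at each $s$ is $\mu$. The observables $X$, $f$ and $F$ are evaluated at $s=0$.

Let $\cG$ be the convolution with the heat kernel $1_{s>0}\,e^{s\Delta}\delta_0$, and let $K=\nabla\cG\nabla^*$. The field $u=\nabla\phi$ satisfies
\begin{equation}\label{eq:u}
u=\sqrt{2\lambda}\,\nabla\cG\xi+\lambda Kj(u).
\end{equation}
We denote by $\cG_\ell$ and $K_\ell$ the operators obtained by restricting the kernels to $s<\ell^2$. The kernels of $\nabla\cG$ and $K$ are bounded by $C\jb z^{-4}$ and $C\jb z^{-5}$. By the Fourier transform, $K$ and $K_\ell$ have norm at most one on $L^2$.

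For $p\in\R$, let $\cL_p$ be the Hilbert space with norm
$$
\|y\|_{(p)}^2=\int\jb{z-z_0}^p\int e^{2m(\tau)}|y(z,\tau)|^2\,d\tau\,dz .
$$
The center $z_0$ is arbitrary, and $m$ is any function with Lipschitz constant at most $1/2$. Unless we say otherwise, $z_0=0$ and $m=0$.

\begin{proposition}\label{prop:weights}
The following bounds are uniform in $z_0$, $m$ and $\ell$.
\begin{enumerate}
\item For $|p|\le5-\kappa$, the operators $K$, $K_\ell$ and their adjoints are bounded on $\cL_p$. Let $K'$ be any of them, and let $A'$ be any $s$-dependent kernel obeying (\ref{eq:decay}). Then $(1-\lambda A'K')^{-1}$ has norm at most $2$ on $\cL_p$ for small $\lambda$.
\item For $0\le p\le3-\kappa$, the operator $\cG^*\nabla^*$ is bounded from $\cL_{p+2}$ to $\cL_p$.
\item $\|e^m(K'y)(z_0)\|_{L^2(d\tau)}\le C\|y\|_{(-5+\kappa)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow Stein~\cite{Stein}. Decompose space into the shells $\jb{z-z_0}\sim2^n$. The block of $K'$ between the shells $n$ and $n'$ has norm at most $C2^{-5|n-n'|/2}$. This follows from the $L^2$ bound if $|n-n'|\le2$, and from the Hilbert--Schmidt bound otherwise. For $\cG^*\nabla^*$ we obtain $C2^{\max(n,n')-5|n-n'|/2}$, using Young's inequality for neighboring shells. Schur's test then gives the boundedness assertions. The operator $A'$ is bounded on all these spaces by (\ref{eq:decay}), so the Neumann series converges. The last statement follows from the Cauchy--Schwarz inequality.
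\end{proof}

Let $D$ denote the derivative with respect to $\xi$. We use three standard facts about a functional $O$ of white noise.
\begin{itemize}
\item The Poincar\'e inequality $\Var O\le\E\|DO\|^2$ holds. It also holds conditionally on the noise in a region, with $DO$ restricted to the complement.
\item If $\|DO\|\le M$ almost surely, then $\|O-\E O\|_{L^n(\P)}\le C_nM$.
\item The covariance of $O$ and $O'$ is an average of terms $\jb{DO(\xi),DO'(\xi')}$, where $\xi'$ is a correlated copy of $\xi$.
\end{itemize}

Differentiating (\ref{eq:u}) gives, for a fixed test field $b$ and with $A=A(u)$,
\begin{equation}\label{eq:D}
D\jb{b,u}=\sqrt{2\lambda}\,\cG^*\nabla^*(1-\lambda AK^*)^{-1}b,\qquad\|D\jb{b,u}\|_{(0)}\le C\|b\|_{(2)}.
\end{equation}
If $b\in\fh^3$ is tested at the single point $z=0$, the corresponding field $K^*b$ is $O(\jb z^{-5})$ and belongs to $\cL_{5-\kappa}$. Hence
\begin{equation}\label{eq:Dloc}
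\|D\jb{b,u(0)}\|_{(3-\kappa)}\le C\|e^mb\|.
\end{equation}
Similarly, $DX=\sqrt{2\lambda}\,\Gamma$, where $\Gamma$ is supported in $s<0$ and
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma_0+\lambda\cG^*\nabla^*A\nabla\Gamma,\qquad\Gamma_0(s)=1_{s<0}\,e^{-s\Delta}(\delta_0-L^{-3})1_{[0,T]}.
\end{equation}
Since $\nabla\Gamma_0=O(\jb z^{-4})$, Proposition~\ref{prop:weights} with $m(\tau)=\frac14{\rm dist}(\tau,[0,T])$ yields
\begin{equation}\label{eq:Gammabound}
\|\nabla\Gamma\|_{(3-\kappa)}+\sup_z\|e^m\nabla\Gamma(z)\|\le C\sqrt T .
\end{equation}
All these bounds hold for every realization of the noise. We first use them to locate the spectrum.

\begin{proposition}\label{prop:gap}
The ground state $\Omega_L$ is simple, neutral, and not orthogonal to $|0\rangle$. We have $H_L-E_L^{\rm per}\ge1/6$ on $\Omega_L^\perp$, and $H_L-E^{\rm per}_L\ge(1-\eta)|Q|$ in the sector of charge $Q$. Moreover, for all $\theta\in\R$,
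\begin{equation}\label{eq:relative}
H_L-E_L^{\rm per}+\lambda\theta\Phi+\frac\lambda2\theta^2G_L(0)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $L$. By (\ref{eq:Dloc}) with $m(\tau)=\mp\tau/2$, we have $\|e^{\mp\tau/2}Df^\pm\|\le C_Le^{-\beta/6}$. The covariance of $f^+_\sigma$ and $f^-_{\sigma'}$ is therefore $O_L(e^{-\beta/3})$.

By Proposition~\ref{prop:cluster}, the neutral block of the matrix (\ref{eq:FK}) is within $C_Le^{-\beta/3}$ of a bounded matrix of rank at most one. The block of charge $Q$ is $O_L(e^{-2(1-\eta)|Q|\beta})$. The denominator in (\ref{eq:FK}) is at most $e^{-2\beta E^{\rm per}_L}$. Letting $\beta\to\infty$ gives the lower bounds on the spectrum. Since the matrix (\ref{eq:FK}) stays bounded, we also obtain $\langle0|\Omega_L\rangle\ne0$.

Adding a static charge $\theta$ at the origin multiplies $F_{\sigma\sigma'}$ by the phase $\exp(i\theta\int\phi(0,\tau)d\tau)$. The matrix elements of the corresponding semigroup are thus $O_L(e^{-2\beta E_L^{\rm per}})$, which is (\ref{eq:relative}).
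\end{proof}

\begin{corollary}\label{cor:levels}
In the sector of total charge $q$, the operator $H^{\rm def}_L-E^{\rm per}_L$ has $d$ eigenvalues in $[-\eta,\eta]$, and the others are at least $g-\eta$. The orthogonal projection from $\Omega_L\otimes\cY$ to the span of the first $d$ eigenvectors has all its singular values at least $1/\sqrt2$.
\end{corollary}

\begin{proof}
Write $H'=H_L-E_L^{\rm per}$. Taking $\theta=\pm\rho_\imp/\sqrt\lambda$ in (\ref{eq:relative}) gives $\pm\lambda\rho_\imp\Phi\le\sqrt\lambda\,(H'+C)$. For small $t$ and $\lambda$ it follows that
$$
(1-\eta)H'+H_\imp-\eta\le H_L^{\rm def}-E_L^{\rm per}\le(1+\eta)H'+H_\imp+\eta .
$$
By (\ref{eq:margin}) and Proposition~\ref{prop:gap}, the operators $(1\pm\eta)H'+H_\imp$ vanish on $\Omega_L\otimes\cY$, and are at least $g$ on its orthogonal complement in this sector. The min-max principle gives the first claim. For a unit vector in the span of the first $d$ eigenvectors, the lower bound shows that the component orthogonal to $\Omega_L\otimes\cY$ has squared norm at most $2\eta/g\le1/2$. This gives the second claim.
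\end{proof}

\section{Homogenization}\label{sec:hom}

From now on $T\le(6/g)\log L+2$. We write $M\lesssim M'$ if $M\le C'L^{C\kappa}M'$, where $C$ is an absolute constant and $C'$ is independent of $L$, $a$, $\beta$ and $T$. This notation absorbs powers of $T$, and also the total mass of the weight $\jb z^{-5+\kappa}$ on $\R\times\Lambda_L$, which is $O(L^\kappa)$. In particular, constant fields belong to $\cL_{-5+\kappa}$.

We approximate $\Gamma$ by a deterministic kernel. The scheme is the two-scale expansion with sensitivity estimates developed by Gloria and Otto~\cite{GO}; see~\cite{AD} for Langevin dynamics. For a constant field $\bc\in\fh^3$, let $\zeta\bc\in\cL_{-5+\kappa}$ be the unique solution of
\begin{equation}\label{eq:corrector}
\zeta\bc=A(\bc+\lambda K^*\zeta\bc).
\end{equation}
Then $\zeta(z)$ is a stationary random operator on $\fh^3$. We set
$$
\chi=\E\zeta(z),\qquad\zeta^\circ=\zeta-\chi,\qquad S=\lambda K^*\zeta=\lambda K^*\zeta^\circ .
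$$
The last equality holds because $K^*$ vanishes on constants. By rotation invariance, $\chi$ acts in the same way on the three components and does not mix them. We regard it as an operator on $\fh$.

\begin{proposition}\label{prop:corrector}
We have $\|\chi\|\le C$. The kernels of $\zeta(z)$ and $S(z)$ are $\lesssim e^{-|\tau-\tau'|/2}$. For every deterministic $\fh^3$-valued integrable field $b$, and for any center of the weight,
\begin{equation}\label{eq:average}
\E\Big\|\int\zeta^\circ(z)b(z)\,dz\Big\|^2\lesssim\|b\|_{(2)}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:weights} gives $\|\zeta\bc\|_{(-5+\kappa)}\le C\|\bc\|_{(-5+\kappa)}$. We square and take the expectation. By stationarity the mass of the weight cancels, so that $\E\|\zeta(0)\bc\|^2\le C\|\bc\|^2$. This bounds $\chi$.

Let $\delta_{\tau'}$ be the indicator function of the mesh interval containing $\tau'$, divided by $a$. Take $\bc=\delta_{\tau'}$ in one direction, and $m=|\cdot-\tau'|/2$. By (\ref{eq:decay}), $\|A\bc\|_{(-5+\kappa)}\lesssim1$. The first and third parts of Proposition~\ref{prop:weights} give $\|e^mS(z)\bc\|\lesssim1$ at every $z$. Inserting this in (\ref{eq:corrector}) gives the pointwise bound on $\zeta$. The bound on $S$ follows, since the kernel of $K$ has $L^1$ norm $O(\log L)$.

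Now let $b=b_0(z)\delta_\tau$ in one direction, with $b_0$ scalar. If $u$ varies by $\dot u$, equation (\ref{eq:corrector}) and the symmetry of $B$ show that $\jb{b,\zeta\bc}$ varies by
$$
\big\langle B[\widetilde b,\bc+S\bc],\dot u\big\rangle,\qquad\widetilde b=b+\lambda K(1-\lambda AK)^{-1}Ab .
$$
With $m=|\cdot-\tau|/2$, we have $\|\widetilde b-b\|_{(2)}\le C\|b_0\|_{(2)}$. By (\ref{eq:decay}) and the bound on $S$, it follows that
$$
\|B[\widetilde b,\bc+S\bc]\|_{(2)}\lesssim e^{-|\tau-\tau'|/4}\|b_0\|_{(2)}.
$$
The bound (\ref{eq:D}) and the Poincar\'e inequality then give
$$
\Big\|\int b_0(z)\zeta^\circ(z;\tau,\tau')\,dz\Big\|_{L^2(\P)}\lesssim e^{-|\tau-\tau'|/4}\|b_0\|_{(2)} .
$$
For a general $b$, we apply this to $b_0=b(\cdot,\tau')$, integrate in $\tau'$, and use Young's inequality in $\tau$.
\end{proof}

Let $\fe=1-\lambda\chi$, so that $\|\fe-1\|\le1/10$ for small $\lambda$. The solution of (\ref{eq:Gamma}) with $A$ replaced by $\chi$ is
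$$
\overline\Gamma(s)=1_{s<0}\,e^{-s\fe\Delta}(\delta_0-L^{-3})1_{[0,T]} .
$$
The Cauchy integral over the circle of center $1$ and radius $1/5$ expresses $\overline\Gamma$ through scalar heat kernels at complex times in a sector. The usual bounds on these kernels show that $\psi=\nabla\overline\Gamma$ satisfies
\begin{equation}\label{eq:psi}
\|\psi(z)\|\lesssim\jb z^{-4},\qquad\|\psi(z')-\psi(z)\|\lesssim\jb{z'-z}\jb z^{-5}\quad\mbox{if }\jb{z'-z}\le\jb z/4 .
\end{equation}

\begin{proposition}\label{prop:hom}
$\E\|\Gamma-\overline\Gamma\|_{(3-\kappa)}^2\lesssim1$.
\end{proposition}

\begin{proof}
Let $y=A\nabla\Gamma-\chi\psi$. Then
$$
\Gamma-\overline\Gamma=\lambda\cG^*\nabla^*y,\qquad(1-\lambda AK^*)y=(A-\chi)\psi .
$$
Write $y=\zeta^\circ\psi+\widetilde y$, where the product is pointwise in $z$. By (\ref{eq:corrector}), we have $(1-\lambda AK^*)\widetilde y=r$, where, with $z=(s,x)$ and $z'=(s,x')$,
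\begin{align*}
r(z)&=\sum_{x'}A(s;x,x')\Big[(1+S(z'))\big(\psi(z')-\psi(z)\big)+\lambda r_1(z')\Big],\\
r_1(z)&=\int K^*(z-z'')\,\zeta^\circ(z'')\big(\psi(z'')-\psi(z)\big)\,dz'' .
\end{align*}

We estimate $r_1(z)$ by (\ref{eq:average}), with $R=\jb z$. In the region $\jb{z-z''}\le R/4$, the test field is $\lesssim R^{-5}\jb{z-z''}^{-4}$ by (\ref{eq:psi}), and we center the weight at $z$. Elsewhere it is $\lesssim(R+\jb{z''})^{-5}(\jb{z''}^{-4}+R^{-4})$, and we center the weight at $0$. Since $\int\jb{z''}^{-6}dz''\le C$, both pieces have $\cL_2$ norm $\lesssim R^{-5}$.

The other term in $r$ is $\lesssim R^{-5}$ by (\ref{eq:decay}), (\ref{eq:psi}) and the bound on $S$. Thus $\E\|r(z)\|^2\lesssim\jb z^{-10}$, and Proposition~\ref{prop:weights} gives
$$
\E\|\cG^*\nabla^*\widetilde y\|^2_{(3-\kappa)}\le C\,\E\|r\|^2_{(5-\kappa)}\lesssim1 .
$$

Finally, $\cG^*\nabla^*(\zeta^\circ\psi)(z)$ is an integral of $\zeta^\circ$ against a test field which is $\lesssim\jb{z-z''}^{-4}\jb{z''}^{-4}$. We split it according to whether $z''$ is closer to $z$ or to $0$, and center the weight accordingly. By (\ref{eq:average}), its mean square is $\lesssim\jb z^{-8}$, which is integrable against $\jb z^{3-\kappa}$.
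\end{proof}

The Gaussian variable $\overline X=\sqrt{2\lambda}\jb{\overline\Gamma,\xi}$ has variance
\begin{equation}\label{eq:M}
\Var\overline X=\lambda G_L(0)M_L(T),\qquad M_L(T)=2\int_0^\infty\|e^{-r\fe}1_{[0,T]}\|^2\,dr .
\end{equation}
To identify $M_L(T)$, we introduce
$$
\widehat X=\sum_x\varpi(x)\int_0^T\phi(x,\tau)\,d\tau,\qquad\widehat M_L(T)=\frac{k_L^2}\lambda\Var\widehat X .
$$

\begin{corollary}\label{cor:eps}
We have $|\widehat M_L(T)-M_L(T)|\lesssim L^{-1}$. As $a\to0$ and then $\beta\to\infty$, the quantity $\widehat M_L(T)$ has a limit $M^\infty_L(T)$, which satisfies
\begin{equation}\label{eq:increment}
M_L^\infty(T+1)-M^\infty_L(T)=\frac1{\varepsilon_L}+O(L^5e^{-T/6}).
\end{equation}
Moreover, (\ref{eq:epsexp}) holds and $0\le\Pi_L(0)\le C$.
\end{corollary}

\begin{proof}
Let $D^x$ denote the kernel $\Gamma-\overline\Gamma$ for the observation point $x$ instead of $0$. The Cauchy--Schwarz inequality with the weight $\jb{z-(0,x)}^{3-\kappa}$, and Proposition~\ref{prop:hom}, give
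$$
\E\Big\|\sum_x\varpi(x)D^x\Big\|^2\lesssim\|\varpi\|_\infty^2\,L^3\lesssim1 .
$$
By the Poincar\'e inequality, $\widehat X$ is within $\lesssim1$ in $L^2(\P)$ of a Gaussian variable of variance $\lambda M_L(T)/k_L^2$. The first claim follows.

The factor $e^{i\theta\widehat X}$ inserts the external charge $\theta\varpi$ during $[0,T]$. By Proposition~\ref{prop:gap}, $\E e^{i\theta\widehat X}$ converges, locally uniformly in $\theta\in\mathbb C$, to
$$
\Big\langle\Omega_L,\exp\Big[-T\Big(H_L-E_L^{\rm per}+\frac{\lambda\theta}{k_L^2}\widehat\rho+\frac{\lambda\theta^2}{2k_L^2}\Big)\Big]\Omega_L\Big\rangle .
$$
Differentiating twice at $\theta=0$, we obtain, for every $T$,
\begin{equation}\label{eq:Minf}
M^\infty_L(T)=T-\frac\lambda{k_L^2}\int_0^T\!\!\int_0^T\big\langle\widehat\rho\,\Omega_L,e^{-|\tau-\tau'|(H_L-E^{\rm per}_L)}\widehat\rho\,\Omega_L\big\rangle\,d\tau\,d\tau' .
\end{equation}
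By translation invariance, $\widehat\rho\,\Omega_L\perp\Omega_L$. Since $\|\widehat\rho\|^2/k_L^2\le CL^5$, the gap gives (\ref{eq:increment}).

For the last claim, let $b=\lambda k_L^{-2}\,\nabla\varpi\,1_{[0,T]}$, so that $\|b\|^2=\lambda^2T/k_L^2$. Gaussian integration by parts gives, for every $T$,
$$
\Var\widehat X=\lambda T/k_L^2+\E\jb{b,A(u)b}+\E\jb{b,j(u)}^2 .
$$
The variable $\jb{b,j(u)}$ is centered by translation invariance. The Brascamp--Lieb inequality~\cite{BL} bounds its variance by $C\lambda\|b\|^2$. It also gives $|\E e^{i\jb{P_\gamma,u}}-1|\le C\lambda\|P_\gamma\|^2$, whence $\|\E A(u)-A(0)\|\le C\lambda$. Therefore
$$
\widehat M_L(T)=T+\frac{k_L^2}\lambda\jb{b,A(0)b}+O(\lambda^2T).
$$
The middle term is $O(\lambda T)$. In the limit, it is the last term of (\ref{eq:Minf}) computed with $H^0_L$ in place of $H_L$. Dividing by $T$ and letting $T\to\infty$, we get $1/\varepsilon_L=1-\lambda\Pi_L(0)+O(\lambda^2)$ and $\Pi_L(0)\le C$.
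\end{proof}

\section{Comparison of two supercells}\label{sec:compare}

We compare the tori of sides $L$ and $L'\in[L,2L]$ with a common local model. Let $\ell=L^{1-\kappa}$. On either torus, we define $\phi^\ell$ and $u^\ell=\nabla\phi^\ell$ by
$$
\phi^\ell=\cG_\ell\big(\sqrt{2\lambda}\,\xi+\lambda\nabla^*j(u^\ell)\big).
$$
The difference $u^\ell-\sqrt{2\lambda}\,\nabla\cG_\ell\xi$ is the fixed point of a contraction of $\cL_{-5+\kappa}$, so $u^\ell$ is well defined and stationary. Let $X^\ell$ be the analogue of $X$, and let $A^\ell=A(u^\ell)$. Let $\zeta^\ell$ solve (\ref{eq:corrector}) with $A^\ell$ and $K_\ell$, and put $\chi^\ell=\E\zeta^\ell(z)$.

Let $\cF$ be the $\sigma$-algebra generated by the noise in $s\ge-\ell^2$. The field $\phi^\ell$ includes the spatially constant mode, which is absent from $\phi$. To account for this, we introduce
$$
Y=\sqrt{2\lambda}\int_{-\ell^2}^0\jb{1_{[0,T]},\bar\xi(s)}\,ds,\qquad\Var Y=2\lambda T\ell^2L^{-3}.
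$$
The Gaussian variable $Y$ is $\cF$-measurable and independent of $\phi$.

\begin{proposition}\label{prop:local}
The following estimates hold on both tori.
\begin{enumerate}
\item For each $n<\infty$ and each $b\in\fh^3$ supported in a unit interval,
$$
\|\jb{b,(u-u^\ell)(z)}\|_{L^n(\P)}\lesssim\ell^{-3/2}\|b\|.
$$
The exponent hidden in $\lesssim$ does not depend on $n$.
\item $\|\chi-\chi^\ell\|\lesssim\ell^{-3/2}$.
\item $\|\E[X+Y-X^\ell\,|\,\cF]\|_{L^2(\P)}\lesssim\ell^{-3/2}$.
\end{enumerate}
Suppose in addition that the two noises agree on the cube of side $L$ centered at the origin. Then the values of $X^\ell$, $f(u^\ell)$ and $\chi^\ell$ on the two tori differ by $O(L^{-N})$ for every $N$, in $L^2(\P)$ for the first two and in norm for the last.
\end{proposition}

\begin{proof}
Let $y=j(u)-j(u^\ell)$. Then
$$
u-u^\ell=r+\lambda K_\ell y,\qquad r=\sqrt{2\lambda}\,\nabla(\cG-\cG_\ell)\xi+\lambda(K-K_\ell)j(u).
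$$
We claim that $r$ satisfies the first estimate. Its first term is Gaussian, with variance at most $C\int_{\jb z\ge\ell}\jb z^{-8}dz\le C\ell^{-3}$ when tested against a unit vector. Its second term is centered, because $\E j(u)$ does not depend on $x$. The kernel of $K-K_\ell$ has $\cL_2$ norm $O(\ell^{-3/2})$, so (\ref{eq:D}) and Gaussian concentration prove the claim.

Let $y_0=j(u^\ell+r)-j(u^\ell)$. Proposition~\ref{prop:cluster} gives
$$
|y_0(z,\tau)|\le\int|P_\gamma(x,\tau)|\,|\jb{P_\gamma,r(s)}|\,d|\nu|,
$$
which is $\lesssim\ell^{-3/2}$ in $L^n(\P)$. Moreover $y=y_0+\lambda A'K_\ell y$, where $A'$ is an average of $A$ along a segment. We apply Proposition~\ref{prop:weights} in $\cL_{-5+\kappa}$, centered at $z$, with $m=-\frac12{\rm dist}(\cdot,{\rm supp}\,b)$. This gives
$$
|\jb{b,K_\ell y(z)}|\le C\|b\|\,\|y_0\|_{(-5+\kappa)}.
$$
Minkowski's inequality then proves the first statement. By Proposition~\ref{prop:cluster} again, it follows that
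\begin{equation}\label{eq:AA}
\|(A-A^\ell)(s;x,\tau;x',\tau')\|_{L^n(\P)}\lesssim\ell^{-3/2}e^{-c|x-x'|-\frac34|\tau-\tau'|}.
\end{equation}

For the second statement, we subtract the two corrector equations:
$$
(1-\lambda A^\ell K_\ell^*)(\zeta-\zeta^\ell)\bc=(A-A^\ell)(\bc+S\bc)+\lambda A^\ell(K^*-K_\ell^*)\zeta^\circ\bc .
$$
By (\ref{eq:AA}) and Proposition~\ref{prop:corrector}, the right-hand side has root mean square $\lesssim\ell^{-3/2}\|\bc\|$ at each $z$. Proposition~\ref{prop:weights} in $\cL_{-5+\kappa}$ and stationarity give the result.

For the third statement, write $DX^\ell=\sqrt{2\lambda}\,\Gamma^\ell$, and consider the slab $-\ell^2<s<0$. The equation for $\Gamma^\ell$ in the slab involves only time lags less than $\ell^2$, for which $\cG_\ell$ and $\cG$ have the same kernel. Thus $\Gamma^\ell$ and $D(X+Y)/\sqrt{2\lambda}=\Gamma+L^{-3}1_{[0,T]}$ solve the same equation in the slab, with $A^\ell$ and $A$ respectively. By Proposition~\ref{prop:weights},
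\begin{equation}\label{eq:slab}
\|1_{\rm slab}D(X+Y-X^\ell)\|_{(0)}\le C\|1_{\rm slab}(A-A^\ell)\nabla\Gamma\|_{(2)} .
\end{equation}

The Cauchy--Schwarz inequality gives $|(A-A^\ell)\nabla\Gamma|\le W_1W_2$, where
\begin{align*}
W_1(z,\tau)^2&=\sum_{x'}\int e^{c|x-x'|+|\tau-\tau'|}\,|(A-A^\ell)(s;x,\tau;x',\tau')|^2\,d\tau',\\
W_2(z,\tau)^2&=\sum_{x'}\int e^{-c|x-x'|-|\tau-\tau'|}\,|\nabla\Gamma(s,x',\tau')|^2\,d\tau' .
\end{align*}
By (\ref{eq:AA}) with $n$ large, at each point $W_1\lesssim\ell^{-3/2}$ outside an event of probability $O(L^{-N})$. By (\ref{eq:Gammabound}), we always have $\|W_2\|_{(2)}\lesssim1$. On the exceptional event we use the deterministic bound
$$
W_1W_2\lesssim e^{-{\rm dist}(\tau,[0,T])/4},
$$
whose $\cL_2$ norm over the slab is polynomial in $L$. The mean square of (\ref{eq:slab}) is therefore $\lesssim\ell^{-3}$. The variables $X$, $Y$ and $X^\ell$ are centered by translation invariance, so the Poincar\'e inequality proves the third statement.

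For the last assertion, we compute $u^\ell$ and then $\zeta^\ell$ by $n=\lceil\log^2L\rceil$ Picard iterations. By Proposition~\ref{prop:weights}, the error is $\lesssim2^{-n}$. In each iteration we discard the heat kernels beyond the distance $L/\log^3L$, and the clusters of size greater than $L/\log^3L$. Since the time lags are at most $\ell^2$, each discarded term is $O(e^{-L^\kappa})$. Each iteration amplifies these errors by at most $C\log L$, so their total is $O(L^{-N})$. What remains near the origin is the same function of the common noise on both tori, by the third part of Proposition~\ref{prop:cluster}.
\end{proof}

We can now compare the two supercells. Let $Z_L(T)$ be the operator on $\cY$ defined by
$$
\jb{\omega,Z_L(T)\omega'}=\big\langle\Omega_L\otimes\omega,\;e^{-T(H^{\rm def}_L-E^{\rm per}_L)}\,\Omega_L\otimes\omega'\big\rangle .
$$

\begin{proposition}\label{prop:compare}
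Let $\delta G=G_L(0)-G_{L'}(0)$. Then
$$
\Big\|Z_L(T)-\exp\Big(-\frac{\lambda q^2}2M^\infty_L(T)\,\delta G\Big)Z_{L'}(T)\Big\|\lesssim e^{\eta T}L^{-3/2},
$$
and $|M^\infty_L(T)-M^\infty_{L'}(T)|\lesssim L^{-1}$.
\end{proposition}

\begin{proof}
Since $\langle0|\Omega_L\rangle\ne0$, the number $\jb{\omega,Z_L(T)\omega'}$ is the limit of $\E F$ as $a\to0$ and then $\beta\to\infty$. It suffices to estimate $\E F$ uniformly in $a$ and $\beta$.

Let $\overline X_{\rm far}=\overline X-\E[\overline X|\cF]$. This variable is Gaussian and independent of $\cF$. We apply the conditional Poincar\'e inequality to $X-\overline X$. Since $\jb z\ge\ell$ for $s<-\ell^2$, Proposition~\ref{prop:hom} gives
$$
\|X-\E[X|\cF]-\overline X_{\rm far}\|_{L^2(\P)}\lesssim\ell^{-3/2}.
$$
Together with Proposition~\ref{prop:local}, this yields the decomposition
\begin{equation}\label{eq:split}
\|X+Y-\E[X^\ell|\cF]-\overline X_{\rm far}\|_{L^2(\P)}\lesssim L^{-3/2}.
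\end{equation}
In the same way, (\ref{eq:Dloc}) and Propositions~\ref{prop:cluster} and~\ref{prop:local} give
\begin{equation}\label{eq:splitf}
\|f(u)-\E[f(u^\ell)|\cF]\|_{L^2(\P)}\lesssim e^{\eta T}L^{-3/2}.
\end{equation}
Define
$$
N_L=\E\Big[e^{iq\E[X^\ell|\cF]}\;\E[f(u^\ell)|\cF]\Big].
$$
By Proposition~\ref{prop:local}, $N_L-N_{L'}$ decays faster than any power of $L$.

Recall that $Y$ is independent of $F$, that $\overline X_{\rm far}$ is independent of $\cF$, and that both variances are $\lesssim L^{-1}$. We deduce from (\ref{eq:split}) and (\ref{eq:splitf}) that
\begin{equation}\label{eq:EF}
\Big|\E F-\exp\Big(-\frac{q^2}2\big(\Var\overline X_{\rm far}-\Var Y\big)\Big)N_L\Big|\lesssim e^{\eta T}L^{-3/2}.
\end{equation}
By (\ref{eq:M}),
$$
\Var\overline X_{\rm far}-\Var Y=\lambda G_L(0)M_L(T)-2\lambda\int_0^{\ell^2}\|e^{s\fe\Delta}\delta_01_{[0,T]}\|^2\,ds .
$$
The last integral now contains the full heat kernel. For fixed $\fe$, it is the same on both tori up to $O(L^{-N})$, because $\ell=L^{1-\kappa}$.

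In Fourier variables one sees that this integral and $M_L(T)$ are Lipschitz functions of $\fe$, with constant $O(T)$. By Proposition~\ref{prop:local}, the operators $\fe$ of the two tori differ by $\lesssim L^{-3/2}$. Hence $|M_L(T)-M_{L'}(T)|\lesssim L^{-3/2}$, and the exponents in (\ref{eq:EF}) for the two tori differ by $-\frac12\lambda q^2M_L(T)\,\delta G$, up to an error $\lesssim L^{-3/2}$.

Since $\delta G=O(L^{-1})$, Corollary~\ref{cor:eps} allows us to replace $M_L(T)$ by $\widehat M_L(T)$. Both claims follow on taking the limit.
\end{proof}

It remains to read the eigenvalues from the matrices $Z_L(T)$. We use a generalized eigenvalue problem, as is customary in lattice field theory~\cite{LW}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $T=\lceil(6/g)\log L\rceil$. Choose $\kappa$ so that the factors $L^{C\kappa}$ hidden in $\lesssim$ are at most $L^{1/12}$, and $\eta$ so that $e^{2\eta T}\le CL^{1/12}$. These choices determine $t_0$ and $\lambda_0$.

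The simplicity of the ground state is contained in Proposition~\ref{prop:gap}, and the second statement in Corollary~\ref{cor:levels}. Since $g\le1/10$, the error in (\ref{eq:increment}) is $O(L^{-1})$ on both tori. Proposition~\ref{prop:compare} then gives
$$
|\varepsilon_L^{-1}-\varepsilon_{L'}^{-1}|\le CL^{-11/12},\qquad L\le L'\le2L .
$$
Summing over dyadic scales, we see that $\varepsilon_L^{-1}$ converges to a limit $\varepsilon^{-1}$. By (\ref{eq:eps}) and (\ref{eq:epsexp}), we have $1\le\varepsilon<\infty$. Moreover,
\begin{equation}\label{eq:Meps}
M_L^\infty(T+1)-M_L^\infty(T)=\varepsilon^{-1}+O(L^{-11/12}).
\end{equation}

Consider the quotient
$$
\mathcal Q_L(\omega)=\frac{\jb{\omega,Z_L(T+1)\omega}}{\jb{\omega,Z_L(T)\omega}},\qquad\omega\in\cY,\quad\|\omega\|=1 .
$$
By Corollary~\ref{cor:levels}, its denominator is at least $e^{-\eta T}/2$. The eigenvalues above the first $d$ contribute $O(e^{-(g-\eta)T})$ to the numerator and to the denominator. Without them, the min-max values of the quotient would be exactly the numbers $e^{-E_{L,i}}$, because the projection in Corollary~\ref{cor:levels} is a bijection. The min-max values of $\mathcal Q_L$ are therefore
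$$
e^{-E_{L,i}}+O(e^{-(g-2\eta)T})=e^{-E_{L,i}}+O(L^{-3}).
$$
The same holds for $L'$, with the same $T$.

By Proposition~\ref{prop:compare} at the times $T$ and $T+1$, and by (\ref{eq:Meps}), we have, uniformly in $\omega$,
$$
\mathcal Q_L(\omega)=\exp\Big(-\frac{\lambda q^2}{2\varepsilon}\,\delta G\Big)\mathcal Q_{L'}(\omega)+O\big(e^{2\eta T}L^{-3/2+1/12}\big).
$$
The error is $O(L^{-4/3})$. Taking min-max values and then logarithms, we obtain
$$
E_{L,i}-E_{L',i}=\frac{\lambda q^2}{2\varepsilon}\big(G_L(0)-G_{L'}(0)\big)+O(L^{-4/3}),\qquad L\le L'\le2L .
$$
Summing over dyadic scales once more, we find that $E_{L,i}-\lambda q^2G_L(0)/(2\varepsilon)$ converges, with error $O(L^{-4/3})$. In view of (\ref{eq:madelung}), this is (\ref{eq:main}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} S. Armstrong and P. Dario, \emph{Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models}, arXiv:2203.14926.

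\bibitem{BKU} C. Borgs, R. Koteck\'y and D. Ueltschi, \emph{Low temperature phase diagrams for quantum perturbations of classical spin systems}, Comm. Math. Phys. 181 (1996).

\bibitem{BL} H.J. Brascamp and E.H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).

\bibitem{CDL} E. Canc\`es, A. Deleurence and M. Lewin, \emph{A new approach to the modelling of local defects in crystals: the reduced Hartree--Fock case}, Comm. Math. Phys. 281 (2008).

\bibitem{CEM} E. Canc\`es, V. Ehrlacher and Y. Maday, \emph{Periodic Schr\"odinger operators with local defects and spectral pollution}, SIAM J. Numer. Anal. 50 (2012); arXiv:1111.3892.

\bibitem{CL} E. Canc\`es and M. Lewin, \emph{The dielectric permittivity of crystals in the reduced Hartree--Fock approximation}, Arch. Ration. Mech. Anal. 197 (2010).

\bibitem{CD} J.G. Conlon and M. Dabkowski, \emph{Extensions of the Brascamp--Lieb inequality and the dipole gas}, arXiv:2412.05122.

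\bibitem{CS} J.G. Conlon and T. Spencer, \emph{A strong central limit theorem for a class of random surfaces}, Comm. Math. Phys. 325 (2014).

\bibitem{DFF} N. Datta, R. Fern\'andez and J. Fr\"ohlich, \emph{Low-temperature phase diagrams of quantum lattice systems. I}, J. Stat. Phys. 84 (1996).

\bibitem{DS} W. De Roeck and M. Salmhofer, \emph{Persistence of exponential decay and spectral gaps for interacting fermions}, Comm. Math. Phys. 365 (2019).

\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{On the statistical mechanics of classical Coulomb and dipole gases}, J. Stat. Phys. 24 (1981).

\bibitem{GO} A. Gloria and F. Otto, \emph{An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. 39 (2011).

\bibitem{GL} D. Gontier and S. Lahbabi, \emph{Supercell calculations in the reduced Hartree--Fock model for crystals with local defects}, arXiv:1512.08636.

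\bibitem{HA} F.D.M. Haldane and P.W. Anderson, \emph{Simple model of multiple charge states of transition-metal impurities in semiconductors}, Phys. Rev. B 13 (1976).

\bibitem{HL} P. Hasenfratz and H. Leutwyler, \emph{Goldstone boson related finite size effects in field theory and critical phenomena with $O(N)$ symmetry}, Nucl. Phys. B 343 (1990).

\bibitem{Hunt} R.J. Hunt et al., \emph{Quantum Monte Carlo calculations of energy gaps from first principles}, arXiv:1806.04750.

\bibitem{Kohn} W. Kohn, \emph{Interaction of charged particles in a dielectric}, Phys. Rev. 110 (1958).

\bibitem{LG} M. Leslie and M.J. Gillan, \emph{The energy and elastic dipole tensor of defects in ionic crystals calculated by the supercell method}, J. Phys. C 18 (1985).

\bibitem{LW} M. L\"uscher and U. Wolff, \emph{How to calculate the elastic scattering matrix in two-dimensional quantum field theories by numerical simulation}, Nucl. Phys. B 339 (1990).

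\bibitem{MP} G. Makov and M.C. Payne, \emph{Periodic boundary conditions in ab initio calculations}, Phys. Rev. B 51 (1995).

\bibitem{NS} A. Naddaf and T. Spencer, \emph{On homogenization and scaling limit of some gradient perturbations of a massless free field}, Comm. Math. Phys. 183 (1997).

\bibitem{Stein} E.M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. 8 (1957).

\bibitem{U} D. Ueltschi, \emph{Cluster expansions and correlation functions}, Moscow Math. J. 4 (2004), 511--522.

\bibitem{Yang} Y. Yang et al., \emph{Electronic band gaps from quantum Monte Carlo methods}, arXiv:1910.07531.

\end{thebibliography}

\end{document}
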